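\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Con}{\operatorname{Con}}
\newcommand{\diag}{\operatorname{diag}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
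\numberwithin{equation}{section}

\begin{document}

\title{Conics in loop groups and a counterexample\\ to the harmonic spheres conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A harmonic sphere in the loop space $\Omega G$ of a compact Lie group is a map $S^2\to\Omega G$ which is critical for the energy of the standard K\"ahler metric. By a theorem of Atiyah and Donaldson, based holomorphic spheres correspond to framed instantons on $S^4$. Sergeev's harmonic spheres conjecture predicts that this extends to a correspondence between all harmonic spheres and all Yang--Mills fields. We show that for $G=SU(3)$ the moduli space of harmonic spheres, taken modulo the loop group, is not homeomorphic to the moduli space of Yang--Mills fields. The first space contains a closed copy of $\R^{12}$ with non-empty interior, built from plane conics. The conformal group of $S^4$ prevents this in the second.

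It follows that the framed spaces are not $G$-equivariantly homeomorphic for any simple, simply connected $G$, except possibly $SU(2)$ and $Sp(2)$. For all such $G$, these two included, we also show that no extension of the Atiyah--Donaldson bijection, continuous or not, commutes both with $G$ and with the rotation of loops.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{An overview}

In \cite{A}, Atiyah used a theorem of Donaldson \cite{D} to describe instantons as rational curves. For a classical group $G$, the moduli space of framed $G$-instantons of charge $k$ on $S^4$ is diffeomorphic to the space of based holomorphic maps $\CP^1\to\Omega G$ of degree $k$.

Both sides of this correspondence consist of minima of a functional: the Yang--Mills action on one side, the Dirichlet energy on the other. The Yang--Mills action has other critical points as well. For $SU(2)$ they were found by Sibner, Sibner and Uhlenbeck \cite{SSU}, and then by Bor \cite{Bor} and by Sadun and Segert \cite{SS}. The \emph{harmonic spheres conjecture} of Sergeev \cite{S1,S2} asserts that the correspondence extends to all critical points: Yang--Mills fields of finite action on $\R^4$ should be parametrized by based harmonic maps $S^2\to\Omega G$. This would reduce the full Yang--Mills equations to a problem in two dimensions.

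Two approaches to the conjecture have been proposed. Beloshapka and Sergeev \cite{BS} studied harmonic spheres in the Hilbert--Schmidt Grassmannian, which contains $\Omega G$, by twistor methods. Popov \cite{P} and Sergeev \cite{S3} derived the harmonic map equation as an adiabatic limit of the Yang--Mills equations on $S^4\setminus S^1\cong S^2\times H^2$. For instantons, this limit had been studied by Jarvis and Norbury \cite{JN}.

The purpose of this paper is to show that the Atiyah--Donaldson theorem does not extend in the predicted way. We give two independent obstructions. The first is a family of harmonic spheres which cannot be matched continuously with Yang--Mills fields. The second is a Yang--Mills field which cannot be matched equivariantly with a harmonic sphere.

\subsection{The two obstructions}

Throughout, $G$ is a compact, simple, simply connected Lie group. Let $\cY(G)$ be the moduli space of Yang--Mills $G$-connections on $S^4$ framed at $\infty$, and let $\cH(G)$ be the space of based harmonic spheres in $\Omega G$ (see Section \ref{sec:spaces}). The group $G$ acts on $\cY(G)$ by change of framing, and on $\cH(G)$ by conjugation. The circle acts on $\cY(G)$ by rotating the second coordinate of $\R^4=\C^2$, and on $\cH(G)$ by rotating the loops.

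Both sets have the cardinality of the continuum, so the conjecture has content only if the bijection is required to keep some property of the one it extends. The Atiyah--Donaldson map is a homeomorphism, and by construction it commutes with $G\times S^1$. Our main result concerns continuity.

\begin{theorem}\label{thm:A}
\begin{description}
\item[(i)] For $G=SU(3)$, the spaces $\cY(G)/G$ and $\cH(G)/G$ are not homeomorphic.
\item[(ii)] If $G$ is not $SU(2)$ or $Sp(2)$, there is no $G$-equivariant homeomorphism between $\cY(G)$ and $\cH(G)$.
\end{description}
\end{theorem}

\begin{proof} See Subsections \ref{ss:su3} and \ref{ss:groups}. \end{proof}

Here $\cY(G)/G$ is the usual moduli space of Yang--Mills connections on $S^4$, and $\cH(G)/G$ is the space of all harmonic spheres modulo the free loop group. The homeomorphisms in Theorem \ref{thm:A} are not assumed to preserve the energy, the charge, or the set of minima.

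The second result, which is more elementary, assumes no continuity and covers all groups. We write \emph{$\pm$self-dual} for ``self-dual or anti-self-dual'', and \emph{$\pm$holomorphic} for ``holomorphic or antiholomorphic''.

\begin{theorem}\label{thm:B}
For any $G$, there is no $G\times S^1$-equivariant bijection $\cY(G)\to\cH(G)$ under which the $\pm$self-dual connections correspond to the $\pm$holomorphic spheres.
\end{theorem}

\begin{proof} See Subsection \ref{ss:circle}. \end{proof}

We make no claim about maps of the framed spaces which do not respect $G$-orbits. For $SU(2)$ and $Sp(2)$, we do not exclude a correspondence which ignores the circle action.

\subsection{Conics and conformal orbits}

Theorem \ref{thm:A} is proved by finding a family of harmonic spheres which has too few deformations. To a parametrized conic in $\CP^2$ and two points of the unit disc we attach an explicit harmonic sphere in $\Omega SU(3)$, which is not $\pm$holomorphic. Modulo $SU(3)$, these spheres form a closed subset homeomorphic to $\R^{12}$ (Proposition \ref{prop:closed}). At the most symmetric member we compute the second variation of the energy in every Fourier mode. This shows that the family contains all nearby harmonic spheres (Theorem \ref{thm:open}).

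Very little is known about the set of all Yang--Mills connections, but it is preserved by the $15$-dimensional conformal group of $S^4$. For $SU(3)$, all but finitely many orbits of this group have dimension at least $11$. A counterpart of our family would therefore contain a closed orbit of dimension $11$ or $12$. We list the possible orbits and show that none of them embeds in $\R^{12}$ as a closed subset (Theorem \ref{thm:YM}).

\section{The two moduli spaces}\label{sec:spaces}

\subsection{Harmonic spheres in $\Omega G$}

We regard $G$ as a group of unitary matrices. For matrices and vectors we put $\langle X,Y\rangle=\operatorname{Re}\Tr(XY^*)$. The sphere $S^2$ is the unit sphere of $\R^3$, identified with $\C\cup\{\infty\}$, and $\lambda=e^{i\theta}$ is the coordinate on $S^1$. All integrals over $S^2$ and $S^1$ are taken with respect to the invariant measures of total mass $1$. The symbols $d$ and $*$ refer to $S^2$ only, with $*dz=-i\,dz$. Products of two $1$-forms are contracted with the round metric.

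Let $\Lambda$ be the operator on functions on $S^1$ given by $\Lambda\lambda^m=|m|\lambda^m$. The loop space is $\Omega G=LG/G$, where $LG=C^\infty(S^1,G)$. It carries an $LG$-invariant K\"ahler structure \cite{PS}. At the base point the metric is $\int\langle\Lambda\xi,\xi\rangle$, and the complex structure is given by the splitting into positive and negative Fourier modes.

A smooth map $S^2\to\Omega G$ is represented by a smooth map $F:S^2\times S^1\to G$, defined up to right multiplication by a map $h:S^2\to G$. Its energy is
\[
E(F)=\frac12\int_{S^2\times S^1}\langle\Lambda a,a\rangle,\qquad a=F^{-1}dF.
\]
When $F$ is replaced by $e^{t\eta}F$, the form $a$ becomes
\begin{equation}\label{eq:var}
a+\Ad_{F^{-1}}\Big(t\,d\eta+\frac{t^2}{2}[d\eta,\eta]\Big)+O(t^3).
\end{equation}
Hence $F$ is critical for $E$ if and only if
\begin{equation}\label{eq:EL}
d*J_F=0,\qquad\text{where } J_F:=\Ad_F(\Lambda a).
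\end{equation}
The energy and this equation are invariant under $F\mapsto\ell(\lambda)Fh(x)$.

\begin{definition}
A solution of \eqref{eq:EL} is called {\bf a harmonic sphere}. It is {\bf based} if $F(x,1)=F(\infty,\lambda)=1$ for all $x$ and $\lambda$. The set of based harmonic spheres, with the $C^\infty$ topology, is denoted by $\cH(G)$. The group $G$ acts on it by conjugation, and $t\in S^1$ acts by
\[
(t\cdot F)(x,\lambda)=F(x,t\lambda)F(x,t)^{-1}.
\]
\end{definition}

Any harmonic sphere $F$ gives a based one,
\[
N(F)(x,\lambda)=F(\infty,1)\,F(\infty,\lambda)^{-1}F(x,\lambda)\,F(x,1)^{-1}.
\]
Replacing $F$ by $\ell Fh$ conjugates $N(F)$ by $\ell(1)$. We write $[F]$ for the class of $N(F)$ in the metrizable space $\cH(G)/G$. For $G=SU(3)$ we shall allow $F$ to take values in $U(3)$, provided that $\det F$ does not depend on $x$. Then $a$ still has values in $\su(3)$, and $N(F)$ in $SU(3)$.

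\subsection{Yang--Mills fields on $S^4$}

By Uhlenbeck's theorem \cite{U1}, a Yang--Mills connection of finite action on $\R^4$ extends to a smooth one on a bundle over $S^4=\R^4\cup\{\infty\}$.

\begin{definition}
{\bf A framed Yang--Mills connection} consists of a principal $G$-bundle over $S^4$, a smooth Yang--Mills connection on it, and a point of the fibre over $\infty$. The set of their isomorphism classes, with the quotient $C^\infty$ topology, is denoted by $\cY(G)$.
\end{definition}

The group $G$ acts on the framing. The circle acts through the rotations $(z,w)\mapsto(z,tw)$ of $\C^2$, which fix a $2$-sphere in $S^4$. The connected conformal group $SO_0(5,1)$ acts continuously on $\cY(G)/G$.

\section{Harmonic spheres associated with conics}

In this section and the next two, $G=SU(3)$.

\subsection{The construction}

By {\bf a conic} we mean a holomorphic map $f:S^2\to\CP^2$ of degree $2$ whose image does not lie in a line. The group $PGL(3,\C)$ acts simply transitively on the set $\Con$ of conics. A conic defines an orthogonal decomposition $L_0\oplus L_1\oplus L_2$ of the trivial bundle $S^2\times\C^3$, in which $L_0=f$ and $L_0\oplus L_1$ is the tangent line of the conic. Let $\pi_0,\pi_1,\pi_2$ be the orthogonal projections.

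For $p$ in the open unit disc $\mathbb D$, put
\[
b_p(\lambda)=\frac{\lambda-p}{1-\bar p\lambda},\qquad
\rho_p(\lambda)=\frac{1-|p|^2}{|\lambda-p|^2}.
\]
Since $b_p$ is holomorphic in the disc, on $S^1$ we have
\begin{equation}\label{eq:blaschke}
\Lambda b_p=-i\partial_\theta b_p=\rho_pb_p,\qquad \Lambda\bar b_p=\rho_p\bar b_p.
\end{equation}

\begin{proposition}\label{prop:family}
For any $f\in\Con$ and $p,q\in\mathbb D$, the map
\[
F_{f,p,q}=b_p\pi_0+\pi_1+b_q\pi_2
\]
is a harmonic sphere.
\end{proposition}

\begin{proof}
The determinant $b_pb_q$ does not depend on $x$. Choose locally a unitary matrix $g$ whose columns span $L_0,L_1,L_2$, and put $\alpha=g^{-1}dg$. Then $\alpha_{20}=0$. The forms $\alpha_{10}$ and $\alpha_{21}$ have type $(1,0)$, because $L_0$ and $L_0\oplus L_1$ are holomorphic. Let $\alpha'$ be the part of $\alpha$ formed by the entries $\alpha_{01},\alpha_{10}$, and $\alpha''$ the part formed by $\alpha_{12},\alpha_{21}$. If $E_j$ are the diagonal matrix units, then $d\pi_j=\Ad_g[\alpha,E_j]$. This gives
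\begin{equation}\label{eq:frenet}
*\Ad_g\alpha'=-i\,d\pi_0,\qquad *\Ad_g\alpha''=i\,d\pi_2.
\end{equation}
Right multiplication by $g$ does not change $J_F$, and it turns $F=F_{f,p,q}$ into $g\gamma$, where $\gamma=\diag(b_p,1,b_q)$. For this representative $a=\gamma^{-1}\alpha\gamma$. By \eqref{eq:blaschke},
\begin{equation}\label{eq:La}
\Lambda a=\gamma^{-1}(\rho_p\alpha'+\rho_q\alpha'')\gamma,\qquad
*\partial_\theta a=\gamma^{-1}(\rho_p\alpha'-\rho_q\alpha'')\gamma.
\end{equation}
Therefore $*J_F=d(-i\rho_p\pi_0+i\rho_q\pi_2)$ is exact.
\end{proof}

\begin{remark}
The ingredients are classical. The map $\pi_1$ is the harmonic map to $\CP^2$ given by the Frenet construction \cite{EW}. Frenet flags are harmonic for every invariant metric on the flag manifold \cite{Bl}. The loop $F_{f,p,q}$ is a product of two Blaschke factors of the kind used by Uhlenbeck in \cite{U2}.
\end{remark}

\subsection{The family is closed}

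The class $[F_{f,p,q}]$ depends only on the point of
\[
(PU(3)\backslash\Con)\times\mathbb D\times\mathbb D\ \cong\ \R^8\times\R^2\times\R^2
\]
defined by $(f,p,q)$.

\begin{proposition}\label{prop:closed}
The resulting map $\R^{12}\to\cH(G)/G$ is a homeomorphism onto a closed subset $\cC$.
\end{proposition}

\begin{proof}
The map is continuous. To study it, we use the functions
\[
e_\pm=\tfrac14\,|\Lambda a\pm*\partial_\theta a|^2
\]
on $S^2\times S^1$. They do not change under $F\mapsto\ell Fh$, and they depend continuously on $[F]$ in the uniform norm. By \eqref{eq:frenet} and \eqref{eq:La}, for $F_{f,p,q}$ they are
\[
e_+=\rho_p^2\,|d\pi_0|^2,\qquad e_-=\rho_q^2\,|d\pi_2|^2.
\]
The map $\pi_2$ is the complex conjugate of the dual conic. Hence $\int|d\pi_0|^2$ and $\int|d\pi_2|^2$ are positive constants, independent of $f$.

{\bf Step 1:} The map is injective. Integrating $e_\pm$ over $S^2$, we recover $\rho_p$ and $\rho_q$, hence $p$, $q$ and $|d\pi_0|^2$. Write $f=[Bv]$, with $v=(1,z,z^2)$ and $B\in GL(3,\C)$. The function $|d\pi_0|^2$ determines $\partial\bar\partial\log|Bv|^2$, hence $|Bv|^2$ up to a constant factor. The monomials $z^j\bar z^k$ are linearly independent, so this determines $B^*B$ up to a factor, and $f$ up to $PU(3)$.

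{\bf Step 2:} The map is closed. Suppose that the classes $[F_{f_j,p_j,q_j}]$ converge. It suffices to find a convergent subsequence of $(f_j,p_j,q_j)$. The functions $e_\pm$ are uniformly bounded, hence so are $\rho_{p_j}$ and $\rho_{q_j}$. Since $\max\rho_p=\frac{1+|p|}{1-|p|}$, the points $p_j,q_j$ stay in a compact subset of $\mathbb D$. It follows that the derivatives of the conics $f_j$ and of their duals are uniformly bounded. Along a subsequence, both converge smoothly to holomorphic maps of degree $2$. If $f=\lim f_j$ had image in a line, the limit of the duals would be constant on the open set where $f$ is an immersion. This is impossible, so $f$ is a conic.
\end{proof}

\section{Deformations of the Veronese sphere}

Let $n:S^2\to\R^3$ be the inclusion. We use the matrix-valued functions
\[
\pi=nn^T,\qquad P=1-\pi,\qquad R=n\times(\cdot).
\]
The sub-bundle $T^{0,1}S^2\subset S^2\times\C^3$ is a conic $f_0$, with image $v_1^2+v_2^2+v_3^2=0$. For this conic $\pi_1=\pi$, while $\pi_0$ and $\pi_2$ are the two matrices $\frac12(P\pm iR)$. We call
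\[
F_0:=F_{f_0,0,0}=\pi+\lambda P
\]
{\bf the Veronese sphere}. This section is devoted to the following result.

\begin{theorem}\label{thm:open}
The set $\cC$ is a neighbourhood of $[F_0]$ in $\cH(G)/G$.
\end{theorem}

We shall use the standard spectra of the unit sphere. On functions, the Laplacian has eigenvalues $l(l+1)$, $l\ge0$. On vector fields, $\nabla^*\nabla$ has eigenvalues $l(l+1)-1$, $l\ge1$, with multiplicities $2(2l+1)$. The eigenfields are $\nabla u+R\nabla u'$, where $u,u'$ are spherical harmonics of degree $l$. For $l=1$ these are the conformal fields $Pc+c'\times n$, with $c,c'\in\R^3$.

\subsection{The second variation}

For $F_0$ we have $a=(1-\lambda)\pi\,d\pi+(\lambda^{-1}-1)P\,d\pi$. Hence
\[
J:=J_{F_0}=P\,d\pi-\pi\,d\pi=[d\pi,\pi]=[dP,P].
\]
By \eqref{eq:var}, the second derivative of $E(e^{t\eta}F_0)$ at $t=0$ is
\[
Q(\eta)=\int\big\langle\Lambda\Ad_{F_0^{-1}}d\eta,\Ad_{F_0^{-1}}d\eta\big\rangle+\langle J,[d\eta,\eta]\rangle.
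\]
Write $\eta=\sum\eta_m\lambda^m$, where the $\eta_m$ are traceless complex matrix functions on $S^2$ and $\eta_{-m}=-\eta_m^*$. We have
\begin{equation}\label{eq:Ad}
\Ad_{F_0^{-1}}X=\pi X\pi+PXP+\lambda\,\pi XP+\lambda^{-1}PX\pi,
\end{equation}
and $J$ does not depend on $\lambda$. Therefore the modes decouple:
\[
Q(\eta)=Q_0(\eta_0)+2\sum_{m\ge1}Q_m(\eta_m).
\]
In the mode $m\ge1$, the four blocks in \eqref{eq:Ad} get the weights $m,m,m+1,m-1$. Thus, for a matrix function $\eta$ on $S^2$,
\begin{equation}\label{eq:Qm}
Q_m(\eta)=\int (m-1)|d\eta|^2+|\pi\,d\eta|^2+|P\,d\eta^*|^2+\langle J\,d\eta,\eta\rangle+\langle J\,d\eta^*,\eta^*\rangle.
\end{equation}

\begin{lemma}\label{lem:Q1}
Put $s=\eta^Tn$, and $X_b=P\eta^*b$ for $b\in\R^3$. Then $Q_m(\eta)=(m-1)\int|d\eta|^2+Q_1(\eta)$, and
\begin{equation}\label{eq:Q1}
Q_1(\eta)=\int\big(|ds|^2-2|s|^2\big)+\sum_b\int\big(|\nabla X_b|^2-|X_b|^2\big),
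\end{equation}
where $b$ runs over an orthonormal basis of $\R^3$.
\end{lemma}

\begin{proof}
Let $\Pi$ be either $\pi$ or $P$, and put $B=(1-\Pi)d\Pi$. Then $d\Pi=B+B^*$ and $J=B-B^*$. The identity $\operatorname{div}d\pi=2P-4\pi$ gives $\operatorname{div}d\Pi=2(BB^*-B^*B)$ in both cases. For $v:S^2\to\C^3$ we have $\Pi\,d(\Pi v)=\Pi\,dv+B^*v$, whence
\begin{multline*}
\big(|\Pi\,d(\Pi v)|^2-|Bv|^2\big)-\big(|\Pi\,dv|^2+\langle J\,dv,v\rangle\big)\\
=\langle d\Pi\,dv,v\rangle+|B^*v|^2-|Bv|^2=\tfrac12\operatorname{div}\langle(d\Pi)v,v\rangle.
\end{multline*}
So the two expressions in brackets have the same integral. The first of them is $|du|^2-2|u|^2$ with $u=n^Tv$ when $\Pi=\pi$. It is $|\nabla X|^2-|X|^2$ with $X=Pv$ when $\Pi=P$. In \eqref{eq:Qm}, apply this with $\Pi=\pi$ to the columns of $\eta$, and with $\Pi=P$ to the columns of $\eta^*$.
\end{proof}

The sum over $b$ in \eqref{eq:Q1} is non-negative. In the first integral, only the mean value of $s$ makes a negative contribution. Hence
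\begin{equation}\label{eq:mean}
Q_1(\eta)\ge-2\Big|\int s\,\Big|^2.
\end{equation}
Formula \eqref{eq:Q1} also shows that the constant matrices lie in the null-space of $Q_1$, that is, in the kernel of the associated bilinear form. Finally, $Q_1(\eta'+i\eta'')=Q_1(\eta')+Q_1(\eta'')$ for real $\eta',\eta''$. In the next two proofs we may therefore assume that $\eta$ is real.

\subsection{Jacobi fields}

\begin{lemma}\label{lem:high}
For $m\ge2$ and traceless $\eta$, one has $Q_m(\eta)\ge\frac m{18}\int|d\eta|^2$.
\end{lemma}

\begin{proof}
Subtracting a constant, we may assume that $\int\eta=0$, so that $\int|\eta|^2\le\frac12\int|d\eta|^2$. Let $c\in\R^3$ be a unit vector. Since $\eta$ is traceless,
\[
c\cdot\int s=\int\big\langle\eta,\ nc^T-\tfrac13(c\cdot n)1\big\rangle,
\qquad\text{and}\qquad \int\big|nc^T-\tfrac13(c\cdot n)1\big|^2=\tfrac89.
\]
By the Cauchy--Schwarz inequality and \eqref{eq:mean}, $Q_1(\eta)\ge-\frac89\int|d\eta|^2$. It remains to note that $m-1-\frac89\ge\frac m{18}$ for $m\ge2$.
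\end{proof}

\begin{lemma}\label{lem:one}
Consider $Q_1$ as a form on traceless matrix functions. Every element of its null-space can be written as
\[
M+c\,(P-\tfrac23)+c'R+P\xi\pi,
\]
where $M$ is a constant traceless matrix, $c,c'\in\C$, and $\xi$ is a matrix function.
\end{lemma}

\begin{proof}
The group $O(3)$ acts by $(k\eta)(n)=k\,\eta(k^{-1}n)\,k^{-1}$ and preserves $Q_1$. Let $W$ be the isotypic component of the standard representation $\R^3$. The splitting $W\oplus W^\perp$ is orthogonal for $Q_1$, so the summands can be treated separately.

{\bf Step 1:} The summand $W^\perp$. The map $\eta\mapsto\int s\in\R^3$ is equivariant, so it vanishes on $W^\perp$. Hence $Q_1\ge0$ there, and $Q_1(\eta)=0$ only if $s=M^Tn$ for a constant matrix $M$ and all $X_b$ are conformal. Replace $\eta$ by $\eta-M$, disregarding the trace. Then $\pi\eta=0$, and
\[
X_b=P(Sb)+(S'b)\times n
\]
for constant matrices $S,S'$. At the point $n$ the field $X_n=Ps$ vanishes, so $P(Sn)+(S'n)\times n=0$ for all $n$. The first term is odd in $n$ and the second is even, so both vanish. Thus $S$ and $S'$ are scalar, and $\eta P=cP+c'R$. Since $\pi\eta=0$, we get $\eta=cP+c'R+P\eta\pi$. Restoring $M$ and the trace condition gives the stated form.

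{\bf Step 2:} The summand $W$. By Frobenius reciprocity, $\R^3$ occurs in the space of all real matrix functions with multiplicity $\dim\Hom_{O(2)}(\R^3,\End\R^3)=4$. The equivariant maps send $c\in\R^3$ to
\[
\eta=x\,(c\cdot n)\,\pi+y\,(c\cdot n)\,P+u\,n(Pc)^T+v\,(Pc)\,n^T,
\]
with $x,y,u,v\in\R$. The trace vanishes when $y=-x/2$. Take $|c|=1$, and put $w=(c\cdot n)n-c/3$. The components of $w$ are spherical harmonics of degree $2$, and $\int|w|^2=2/9$. We find
\[
s=\tfrac{x+2u}{3}\,c+(x-u)\,w,\qquad
X_b=\tfrac{y+u}{2}\,\nabla(b\cdot w)+\tfrac{y-u}{2}\big((c\cdot n)b-(b\cdot n)c\big).
\]
The last term is a Killing field. By \eqref{eq:Q1},
\[
Q_1(\eta)=-\tfrac29(x+2u)^2+\tfrac89(x-u)^2+\tfrac43(y+u)^2=x^2-4xu+\tfrac43u^2.
\]
This form in $(x,u)$ is non-degenerate. So the null-space of $Q_1$ on $W$ is given by $x=y=u=0$, and it consists of matrices $P\xi\pi$.
\end{proof}

The zero mode describes deformations of $\pi$ as a map to $\CP^2$. The next lemma is a special case of the integrability theorem of Lemaire and Wood \cite{LW}; we include a direct proof.

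\begin{lemma}\label{lem:zero}
If $\eta:S^2\to\su(3)$ lies in the null-space of $Q_0$, then $[\eta,\pi]$ is the derivative of $\pi_1$ along a path of conics through $f_0$.
\end{lemma}

\begin{proof}
For any map $\Pi$ from $S^2$ to the projections of rank one,
\[
E\big(\Pi+\lambda(1-\Pi)\big)=\tfrac12\int|d\Pi|^2.
\]
Thus $Q_0$ is the Hessian of this functional at its critical point $\pi$, in the direction $[\eta,\pi]$. Write $P\eta n=X+iY$, with $X,Y$ real vector fields. We may compute with the projections $\Pi$ onto the lines spanned by $v=n+t(X+iY)$. Here
\[
\tfrac12|d\Pi|^2=\frac{|dv|^2}{|v|^2}-\frac{|v^*dv|^2}{|v|^4},\qquad v^*dv=-2it\,Y\cdot dn+O(t^2).
\]
Using $|dX|^2=|\nabla X|^2+|X|^2$, and the same for $Y$, we obtain
\begin{equation}\label{eq:Q0}
Q_0(\eta)=2\int|\nabla X|^2-|X|^2+|\nabla Y|^2-5|Y|^2.
\end{equation}
As a form in $(X,Y)$, this has nullity $6+10=16$.

On the other hand, $\Con$ has real dimension $16$. By Proposition \ref{prop:family} with $p=q=0$, all the maps $\pi_1$ are critical, so their derivatives lie in the null-space. It remains to check that $f\mapsto\pi_1$ has injective differential. The operator $(1-\pi_1)\bar\partial\pi_1$ has rank one at every point, and its image is $L_0$. Hence a variation of $f$ which fixes $\pi_1$ to first order also fixes $L_0$ to first order, and is zero.
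\end{proof}

\subsection{Local completeness of the family}

We now prove Theorem \ref{thm:open}. The metric on $\Omega G$ is weaker than the topology we use, so we work with two norms. One is the $C^3$ norm on $S^2\times S^1$. The other is
\[
\|\eta\|_*^2=\sum_m(1+|m|)\,\|\eta_m\|^2_{H^1(S^2)}.
\]
Write $F_\sigma$ for $F_{f,p,q}$, where $\sigma\in\R^{20}$ is a local coordinate centred at $(f_0,0,0)$. We multiply $F_\sigma$ by the scalar loop $(\lambda^2/b_pb_q)^{1/3}$, which is close to $1$. This does not change $[F_\sigma]$, and it makes $\det F_\sigma=\det F_0$.

\medskip

{\bf Step 1:} A complement to the known deformations. Let $\cK$ be the subspace of $C^3(S^2\times S^1,\su(3))$ spanned by
\begin{description}
\item[(a)] the functions of $\lambda$ alone;
\item[(b)] the functions $\Ad_{F_0}h=\pi h\pi+PhP+\lambda Ph\pi+\lambda^{-1}\pi hP$, for $h:S^2\to\su(3)$;
\item[(c)] the derivatives of $F_\sigma F_0^{-1}$ at $\sigma=0$.
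\end{description}
The derivative of $\log b_p$ at $p=0$ in the direction $\dot p$ is $\bar{\dot p}\lambda-\dot p\lambda^{-1}$. So the variations of $p$ and $q$ have only the modes $\pm1$, and $\eta_1$ runs over the traceless parts of all complex combinations of $\pi_0$ and $\pi_2$. These are the combinations of $P-\frac23$ and $R$. A variation of $f$ with $\dot\pi_1=[\xi,\pi]$ gives $\eta=\xi-\Ad_{F_0}\xi$. By Lemmas \ref{lem:one} and \ref{lem:zero}, $\cK$ therefore contains the null-spaces of $Q_0$ and $Q_1$, placed in the modes $0$ and $\pm1$.

Let $V_0$ be the space of $H^1$ functions $\eta_0:S^2\to\su(3)$ with $\pi\eta_0\pi=P\eta_0P=0$. Let $V_1$ be the space of traceless $H^1$ matrix functions $\eta_1$ with $P\eta_1\pi=0$. For $j=0,1$, the form $Q_j$ on $V_j$ differs from $\int|d\eta_j|^2$ by terms of lower order. For $j=0$ this follows from \eqref{eq:Q0}. For $j=1$ the same holds with a uniformly positive weight on $d\eta_1$: in \eqref{eq:Qm} only the block $P\,d\eta_1\,\pi$ has weight zero, and on $V_1$ this block contains no derivatives of $\eta_1$. Thus $Q_j$ defines a self-adjoint Fredholm operator on $V_j$. Its kernel $N_j$ consists of smooth functions. Since $Q_j$ does not involve the blocks that we have set to zero, $N_j$ lies in the null-space of $Q_j$.

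Define a closed subspace $\cV\subset C^3(S^2\times S^1,\su(3))$ by the conditions
\[
\eta_j\in V_j\ \text{ and }\ \eta_j\perp_{L^2}N_j\quad(j=0,1),\qquad \int_{S^2}\eta_m=0\quad(m\ge2).
\]
Any $\eta$ can be moved into $\cV$ by subtracting first its mean over $S^2$, then a function of type (b), and then elements of $N_0$ and $N_1$. Hence
\begin{equation}\label{eq:sum}
C^3(S^2\times S^1,\su(3))=\cK+\cV.
\end{equation}
In the modes $j=0,1$, the form $Q_j$ is invertible on the complement of $N_j$. The other modes are controlled by Lemma \ref{lem:high} and the Poincar\'e inequality. So there is $\kappa>0$ such that
\begin{equation}\label{eq:infsup}
\sup_{0\ne\zeta\in\cV}\frac{Q(\eta,\zeta)}{\|\zeta\|_*}\ge\kappa\|\eta\|_*\qquad\text{for all }\eta\in\cV.
\end{equation}

{\bf Step 2:} A normal form. For $\xi\in C^3(S^1,\su(3))$, $h\in C^3(S^2,\su(3))$ and $\eta\in\cV$, consider
\[
(\xi,h,\sigma,\eta)\longmapsto e^{\xi}e^{\eta}F_\sigma e^{h}F_0^{-1}\in C^3(S^2\times S^1,SU(3)).
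\]
This is a smooth map of Banach manifolds. By \eqref{eq:sum}, its differential at the origin is surjective. A $C^1$ map with surjective differential at a point takes neighbourhoods of that point to neighbourhoods of its image \cite{Gr}. So every $F$ which is $C^3$-close to $F_0$, with $\det F=\det F_0$, can be written as
\begin{equation}\label{eq:normal}
F=e^{\xi}e^{\eta}F_\sigma e^{h},\qquad\eta\in\cV,
\end{equation}
with $\sigma$ and $\|\eta\|_{C^3}$ small.

\medskip

{\bf Step 3:} Continuity of the Hessian. Put $E_\sigma(\eta)=E(e^\eta F_\sigma)$. We claim that the second derivative $E_\sigma''(\eta)$ is a bounded bilinear form for $\|\cdot\|_*$, and that it depends continuously, in the corresponding operator norm, on $(\sigma,\eta)\in\R^{20}\times C^3$.

Indeed, let $a=F_\sigma^{-1}dF_\sigma+\Ad_{F_\sigma^{-1}}(e^{-\eta}de^{\eta})$, and let $a',a''$ be its derivatives with respect to $\eta$. Then
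\[
E_\sigma''(\eta)(\zeta,\zeta')=\int\langle\Lambda a'(\zeta),a'(\zeta')\rangle+\int\langle\Lambda a,a''(\zeta,\zeta')\rangle.
\]
The expression $a'(\zeta)$ is pointwise linear in $\zeta$ and $d\zeta$, with coefficients which vary continuously in $C^2$. Multiplication $C^1(S^1)\times H^{1/2}(S^1)\to H^{1/2}(S^1)$ is continuous, and this settles the first term. In the second term, $a$ varies continuously in $C^2$, hence $\Lambda a$ does so in $C^0$. The expression $a''(\zeta,\zeta')$ is pointwise bilinear in $(\zeta,d\zeta)$ and $(\zeta',d\zeta')$, with coefficients which vary continuously in $C^0$. This proves the claim.

\medskip

{\bf Step 4:} Conclusion. An element of $\cH(G)$ close to $N(F_0)$ becomes, after left multiplication by $F_0(\infty,\lambda)$, a harmonic sphere $F$ close to $F_0$. Write it in the form \eqref{eq:normal}. By the invariance of $E$, the point $\eta$ is critical for $E_\sigma$. So is $0$, by Proposition \ref{prop:family}. Hence, for all $\zeta\in\cV$,
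\[
0=\int_0^1E_\sigma''(t\eta)(\eta,\zeta)\,dt.
\]
We have $E_0''(0)=Q$. If $F$ is close enough to $F_0$, Step 3 now gives $|Q(\eta,\zeta)|\le\frac\kappa2\|\eta\|_*\|\zeta\|_*$. By \eqref{eq:infsup}, $\eta=0$, and so $[F]=[F_\sigma]\in\cC$. The projection $\cH(G)\to\cH(G)/G$ is open, and Theorem \ref{thm:open} follows. \qed

\section{Conformal orbits of Yang--Mills fields}

Put $\cM=\cY(SU(3))/SU(3)$ and $\Gamma=SO_0(5,1)$.

\subsection{Stabilizers}

\begin{claim}\label{claim:proper}
Let $[A]\in\cM$ be non-flat. Then the orbit map $\Gamma\to\cM$ is proper. The stabilizer $H$ is compact and, after conjugation, lies in $SO(5)$. In that case $\Gamma/H\cong\R^5\times(SO(5)/H)$.
\end{claim}

\begin{proof}
The action density of $A$ is a non-zero measure on $S^4$ without atoms, and $\Gamma$ acts on it by push-forward. A divergent sequence in $\Gamma$ has a subsequence which converges to a constant map outside one point. Along this subsequence the measure concentrates at a point. Hence the maximum of the norm of the curvature, which is a continuous function on $\cM$, tends to infinity. This proves properness. The remaining assertions follow from the Cartan decomposition of $\Gamma$.
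\end{proof}

\begin{lemma}\label{lem:SO4}
Only finitely many $\Gamma$-orbits in $\cM$ have a stabilizer of dimension greater than $4$.
\end{lemma}

\begin{proof}
The flat connection forms a single orbit. For the others we may assume that $H\subset SO(5)$. A compact Lie algebra of rank at most $2$ and dimension between $5$ and $10$ is $\mathfrak{so}(4)$, $\su(3)$ or $\mathfrak{so}(5)$. The algebra $\su(3)$ has no faithful representation on $\R^5$, and $\mathfrak{so}(4)$ has only the standard one. So we may assume that $H\supset SO(4)$.

The bundle automorphisms which preserve $A$ and cover elements of $SO(4)$ form a compact Lie group. Its Lie algebra is reductive, so the action of $Spin(4)$ on $S^4$ lifts to the bundle and preserves $A$. The complement of the two fixed points is conformal to $S^3\times\R$. By parallel transport along $\R$, we view $A$ as a path of invariant connections on a homogeneous bundle over $S^3=Spin(4)/SU(2)$.

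This bundle is given by a homomorphism $\tau:SU(2)\to SU(3)$, and there are three of these up to conjugacy. The invariant connections form an affine space over $\Hom_{SU(2)}(\su(2),\su(3))$. In all three cases this space is spanned by $d\tau$. Thus $A$ is induced through $\tau$ from an $SU(2)$-connection $\frac12(1+u(t))\,g^{-1}dg$, where $g\in S^3=SU(2)$.

Since $A$ is not flat, $\tau$ is non-trivial, and the action is a positive multiple of
\[
\int_\R\dot u^2+(1-u^2)^2\,dt.
\]
Therefore $\ddot u=2u(u^2-1)$. The conserved quantity $\dot u^2-(1-u^2)^2$ vanishes, because the action is finite. The only non-constant global solutions are $u=\pm\tanh(t-t_0)$, and translation in $t$ is conformal. Finally, an isomorphism between smooth connections over $S^3\times\R$ is a parallel section, so it extends to $S^4$.
\end{proof}

\subsection{An obstruction to embedding}

The next lemma is an instance of Thom's method for proving non-embedding theorems with Steenrod operations \cite{T}.

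\begin{lemma}\label{lem:embed}
Let $H\subset SO(5)$ be a closed subgroup of dimension at most $4$, and put $B=SO(5)/H$. Then $\R^5\times B$ is not homeomorphic to a closed subset of $\R^{12}$.
\end{lemma}

\begin{proof}
Suppose that $Y\subset\R^{12}$ is such a subset. By invariance of domain, $\dim B\le7$. If $\dim B=7$, then $Y$ is also open, so $Y=\R^{12}$. This is impossible, because $H_7(B;\F_2)\ne0$. So $\dim B=6$ and $\dim H=4$.

{\bf Step 1:} We show that $B$ is orientable, and that $x^3=0$ for all $x\in H^2(B;\F_3)$. With coefficients in any field, $H^{j+5}_c(Y)=H^j(B)$, and there is an exact sequence
\[
0\longrightarrow H^{11}_c(Y)\stackrel\delta\longrightarrow H^{12}_c(\R^{12}\setminus Y)\longrightarrow H^{12}_c(\R^{12})\longrightarrow0.
\]
The dimension of the middle term is the number of components of $\R^{12}\setminus Y$. Over $\F_2$ we see that there are two components. Over $\F_3$ we then get $H^6(B;\F_3)=\F_3$, so $B$ is orientable.

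Let $\mathcal P^1$ be the Steenrod power modulo $3$. For each component $D$ of $\R^{12}\setminus Y$, the map $H^{12}_c(D)\to H^{12}_c(\R^{12})$ is an isomorphism, while $H^8_c(\R^{12})=0$. By naturality, $\mathcal P^1$ vanishes on $H^8_c(D)$. Since $\mathcal P^1$ commutes with connecting maps and $\delta$ is injective, $\mathcal P^1$ vanishes on $H^7_c(Y)$. By stability it vanishes on $H^2(B;\F_3)$, where it is the map $x\mapsto x^3$.

{\bf Step 2:} We identify $B$. The identity component $H_0$ has dimension $4$ and rank at most $2$, so it centralizes a circle. Hence it is conjugate to $U(2)$ or to $SO(2)\times SO(3)$. Accordingly, $B_0=SO(5)/H_0$ is $\CP^3$ or the smooth quadric in $\CP^4$. In both cases $H^*(B_0;\mathbb Q)=\mathbb Q[x]/x^4$, where $x$ is the hyperplane class.

The group $H/H_0$ acts freely on $B_0$. By the Lefschetz fixed point theorem, a non-trivial element must send $x$ to $-x$, and so reverse the orientation. Since $B$ is orientable, $B=B_0$. But $x^3$ has degree $1$ or $2$ on $B_0$, which is non-zero modulo $3$. This contradicts Step 1.
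\end{proof}

\begin{theorem}\label{thm:YM}
A closed subset of $\cM$ which is homeomorphic to $\R^{12}$ has empty interior.
\end{theorem}

\begin{proof}
Suppose that $\cC'\subset\cM$ is such a subset, with an interior point $y$. Let $\cM^\circ$ be the set of points of $\cM$ which have an open neighbourhood homeomorphic to $\R^{12}$. It is open, it contains $y$, and it is preserved by every homeomorphism of $\cM$. Let $U$ be the connected component of $\cM^\circ$ containing $y$. It is open, and it is $\Gamma$-invariant because $\Gamma$ is connected.

The set $\cC'\cap U$ is closed in $U$. It is also open in $U$, by invariance of domain. Hence $U\subset\cC'$. By Claim \ref{claim:proper}, every non-flat orbit in $U$ is a closed subset of $\cC'\cong\R^{12}$, homeomorphic to $\R^5\times(SO(5)/H)$. Lemma \ref{lem:embed} gives $\dim H>4$ for all of them. By Lemma \ref{lem:SO4}, $U$ is then a finite union of closed sets which are manifolds of dimension less than $12$. This is impossible for a non-empty open subset of $\R^{12}$.
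\end{proof}

\section{The harmonic spheres conjecture}

\subsection{The group $SU(3)$}\label{ss:su3}

By Proposition \ref{prop:closed} and Theorem \ref{thm:open}, the space $\cH(SU(3))/SU(3)$ contains a closed subset $\cC\cong\R^{12}$ with non-empty interior. By Theorem \ref{thm:YM}, the space $\cY(SU(3))/SU(3)$ does not. This proves Theorem \ref{thm:A} (i). \qed

\begin{remark}
The argument shows more: the connected component of $[F_0]$ is not homeomorphic to any connected component of the Yang--Mills moduli space. Indeed, the proof of Theorem \ref{thm:YM} applies without change to any connected component of $\cM$, since such a component is $\Gamma$-invariant.
\end{remark}

\subsection{Other structure groups}\label{ss:groups}

\begin{lemma}\label{lem:fixed}
Let $Z\subset G$ be a subgroup. Assume that the identity component of its centralizer is $K\cdot T$, where $K$ is simple and simply connected, and $T$ is a torus commuting with $K$. Then the inclusion $K\subset G$ induces $K\times S^1$-equivariant homeomorphisms onto the fixed sets of $Z$,
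\[
\cY(K)\cong\cY(G)^Z,\qquad\cH(K)\cong\cH(G)^Z.
\]
They preserve the properties of being $\pm$self-dual and $\pm$holomorphic, in both directions.
\end{lemma}

\begin{proof}
A framed connection is fixed by $Z$ if and only if its holonomy group, taken at the framing, commutes with $Z$. The holonomy group is connected, so it then lies in $K\cdot T$. The induced connection with abelian structure group $(K\cdot T)/K$ has harmonic curvature, hence is flat, and trivial. So the holonomy lies in $K$. Parallel transport of the framing gives a canonical reduction to $K$, which depends continuously on the connection. This defines the inverse of the first map.

If $F\in\cH(G)$ is fixed by $Z$, it takes values in $K\cdot T$. Since $F(\infty,\cdot)=1$, its projection to the torus $(K\cdot T)/K$ has the form $e^u$ with $u(\infty,\cdot)=0$. The central component of \eqref{eq:EL} reads $d*d\,\Lambda u=0$. So $\Lambda u$ does not depend on $x$, and is zero. Thus $u$ does not depend on $\lambda$, and $F(\cdot,1)=1$ gives $e^u=1$. Hence $F$ takes values in $K$. For such maps, equation \eqref{eq:EL} is the same for $K$ and for $G$. The same is true of the first order equations on both sides.
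\end{proof}

Suppose that $G$ is not $SU(2)$, $Sp(2)$ or $G_2$. Then its Dynkin diagram contains a subdiagram of type $A_2$. Let $Z$ be the identity component of the common kernel of the two corresponding simple roots. Lemma \ref{lem:fixed} applies, with $K=SU(3)$. For $G=G_2$, take for $Z$ the centre of the subgroup $SU(3)\subset G_2$, whose centralizer is $SU(3)$.

A $G$-equivariant homeomorphism $\cY(G)\to\cH(G)$ would restrict to an $SU(3)$-equivariant homeomorphism $\cY(SU(3))\to\cH(SU(3))$. Passing to the quotients, we would contradict part (i). This proves Theorem \ref{thm:A} (ii). \qed

\subsection{The circle action}\label{ss:circle}

\begin{proposition}\label{prop:circle}
If the class of $F$ in $\cH(SU(2))/SU(2)$ is fixed by $S^1$, then $F$ is $\pm$holomorphic.
\end{proposition}

\begin{proof}
The stabilizer of $F$ in $S^1\times SU(2)$ is closed and projects onto $S^1$. So it contains a one-parameter subgroup $(e^{it},e^{tX})$. For each $x$, the invariance of $F$ means that $\theta\mapsto e^{\theta X}F(x,e^{i\theta})$ is a homomorphism. Hence
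\[
F(x,e^{i\theta})=e^{-\theta X}e^{\theta Y(x)},
\]
where $Y:S^2\to\su(2)$ is smooth, $e^{2\pi Y}=e^{2\pi X}$ and $Y(\infty)=X$. The eigenvalues of $Y$ lie in a discrete set, so $Y$ takes values in the adjoint orbit of $X$.

If $X=0$, then $F$ is constant. If $e^{2\pi X}\ne\pm1$, then $Y(x)$ commutes with $X$, so $Y=X$ by continuity, and again $F$ is constant. Otherwise we may take $X=\diag(ik/2,-ik/2)$, with $k$ a positive integer. The loops $e^{-\theta X}ge^{\theta X}$, $g\in SU(2)$, form a subgroup of $LSU(2)$, and $F$ maps $S^2$ to its orbit $O$ through the base point. This orbit is a round $2$-sphere. Its tangent space at the base point consists of the off-diagonal loops with upper entry $c\lambda^{-k}$, $c\in\C$. This is a complex line, so $O$ is a holomorphic curve.

Since $F$ is critical for all variations, it is harmonic as a map $S^2\to O$. A harmonic map between $2$-spheres is $\pm$holomorphic (see \cite{EL}).
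\end{proof}

The corresponding statement for connections is false, by the following theorem.

\begin{theorem}[Sibner--Sibner--Uhlenbeck \cite{SSU}]\label{thm:SSU}
There is a smooth Yang--Mills $SU(2)$-connection on $S^4$ which is not $\pm$self-dual, and which is invariant under a lift to the bundle of the circle action $(z,w)\mapsto(z,tw)$.
\end{theorem}

Now suppose that $\Phi:\cY(G)\to\cH(G)$ is a bijection as in Theorem \ref{thm:B}. Let $Z$ be the identity component of the kernel of a simple root of $G$. Lemma \ref{lem:fixed} applies with $K=SU(2)$, so we may assume that $G=SU(2)$.

Let $A$ be the connection of Theorem \ref{thm:SSU}, with any framing. Its class in $\cY(G)/G$ is fixed by $S^1$. So the class of $\Phi(A)$ in $\cH(G)/G$ is fixed as well. By Proposition \ref{prop:circle}, $\Phi(A)$ is $\pm$holomorphic, although $A$ is not $\pm$self-dual. This contradiction proves Theorem \ref{thm:B}. \qed

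\end{document}
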